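\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs, booktabs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
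\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title{Mori fiber spaces with non-normal fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar asked whether an extremal contraction from a smooth threefold onto a curve can have a geometrically non-normal generic fiber. We show that this happens in characteristic two, contrary to a theorem of Fanelli and Schr\"oer. The generic fiber in our example is a regular del Pezzo surface of Picard number one, degree two and irregularity one. We then determine all geometrically non-normal regular del Pezzo surfaces over fields of $p$-degree one. Those of Picard number one are precisely the quotients of quadric cones by derivations in an explicit normal form. Finally, we construct terminal Mori fiber spaces with non-normal or non-reduced fibers in characteristics that grow quadratically with the dimension.
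\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Minimal Model Program began with Mori's description of the extremal contractions $f:V\ra B$ of smooth projective threefolds in characteristic zero \cite{Mori 1982}. Koll\'ar extended it to algebraically closed fields of characteristic $p>0$ \cite{Kollar 1991}. If $B$ is a curve, the generic fiber $X$ is a \emph{regular del Pezzo surface} of Picard number one over the function field $F$ of $B$. This field has \emph{$p$-degree one}, which means $[F:F^p]=p$. Since it is imperfect, $X$ need not be smooth, and Koll\'ar asked whether $X$ can be geometrically non-normal (\cite{Kollar 1991}, Remark 1.2). In other words, can all closed fibers of $f$ be non-normal?

This question has guided much of the work on del Pezzo surfaces over imperfect fields. It has been regarded as settled in the negative by Fanelli and Schr\"oer (\cite{Fanelli; Schroeer 2020}, Theorem 14.1). Our purpose is to show that the answer is affirmative, and to find all generic fibers that occur.

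\begin{maintheorem}
(see Thm.\ \ref{threefold})
Over every algebraically closed field of characteristic two there is a smooth projective threefold $V$, with a contraction $f:V\ra B$ of a $K_V$-negative extremal ray onto an elliptic curve, such that no closed fiber is normal. The sheaf $R^1f_*(\O_V)$ has rank one.
\end{maintheorem}

The generic fiber is easy to write down. Let $t\in F$ be a non-square, and $\theta$ its square root. Then $X$ is the quotient of the quadric cone $xy=w^2$ in $\PP^3_{F(\theta)}$ by the derivation
$$
v=x\frac{\partial}{\partial\theta}+y^2\frac{\partial}{\partial z}+z^2\frac{\partial}{\partial w}.
$$
This surface is a counterexample to \cite{Fanelli; Schroeer 2020}, Theorem 14.1, already over $F=\FF_2(t)$. We have not located the step at which the argument given there fails, and none of our proofs relies on that paper. In view of the conflict, we verify the example twice: first with the derivation, and then with explicit equations and the Jacobian Criterion.

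The construction has parameters. We call the resulting surfaces \emph{cone quotients} (Definition \ref{cone quotient}). They account for all of the phenomenon:

\begin{maintheorem}
(see Thm.\ \ref{properties} and Thm.\ \ref{classification})
Let $F$ be a field of characteristic $p>0$ with $[F:F^p]\leq p$, and $X$ be a regular del Pezzo surface over $F$ that is not geometrically normal. Then $p=2$, and one of the following holds:
\begin{enumerate}
\item The surface $X$ is a cone quotient.
\item The surface $X$ is the blowing-up of a regular twisted form of the quadric cone at its non-smooth point. It has Picard number two and degree six.
\end{enumerate}
Conversely, every cone quotient is a geometrically non-normal regular del Pezzo surface, with Picard number one, $K_X^2=2$ and $h^1(\O_X)=1$.
\end{maintheorem}

So for a three-dimensional Mori fiber space over a curve, the general fiber is non-normal exactly when the generic fiber is a cone quotient (Corollary \ref{mori fiber spaces}). The conclusion of Fanelli and Schr\"oer remains true if $p\neq2$, or $K_X^2\neq 2$, or $h^1(\O_X)=0$. In particular, it holds for the del Pezzo surfaces in the third case of their trichotomy \cite{Fanelli; Schroeer 2025}. Surfaces as in (ii) were already known, see \cite{Fanelli; Schroeer 2020}, Section 14 and \cite{Bernasconi 2024}, Section 2.

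Let us recall the closest earlier work. Reid classified the non-normal del Pezzo surfaces over algebraically closed fields \cite{Reid 1994}. Patakfalvi and Waldron proved that regular del Pezzo surfaces are geometrically normal for $p\geq 5$ \cite{Patakfalvi; Waldron 2022}. Schr\"oer found normal del Pezzo surfaces with irregularity over every imperfect field of characteristic two \cite{Schroeer 2007}, and Maddock found regular ones over fields of larger $p$-degree \cite{Maddock 2016}. Bernasconi and Tanaka tabulated the possible invariants in the geometrically integral case \cite{Bernasconi; Tanaka 2024}. Bernasconi and Martin showed that a geometrically integral example with irregularity and degree two would have to be covered by a twisted form of the quadric cone (\cite{Bernasconi; Martin 2024}, Proposition 4.11). Whether this case occurs over any field is posed as a problem in \cite{Bernasconi 2024}, Section 2, and the cone quotients solve it. Recently Tanaka divided the surfaces with irregularity into four types and proved that they are unbounded \cite{Tanaka 2026}. The idea of taking quotients of quadrics by foliations goes back to Maddock, and derivations of homogeneous coordinate rings are also the tool in Tanaka's examples.

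The proof of Theorem B rests on the normalization $Z$ of $X\otimes F^{1/p}$, which is a flat covering of $X$ of degree $p$. For $p=3$ we reach a contradiction by following the derivation $\partial/\partial\theta$ along its polar divisor. For $p=2$ the Euler characteristic of $Z$ must be even, which eliminates most of Reid's list. In the main remaining case $Z$ is a quadric, and linear algebra brings the derivation into normal form.

A variant of the construction shows that in higher dimensions such fibers persist in surprisingly large characteristic:

\begin{maintheorem}
(see Thm.\ \ref{higher dimensions})
Let $b\geq 1$ and $r\geq 5$, and suppose $r<p\leq br(r+1)/2$. Then in characteristic $p$ there is a terminal Mori fiber space, with base of dimension $b$ and fibers of dimension $n=br-1$, whose generic fiber is geometrically non-normal. For $b\geq 2$ it is geometrically non-reduced.
\end{maintheorem}

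Thus no bound on $p$ that is linear in $n$ can ensure normal, or even reduced, general fibers. In particular, non-reduced fibers occur in the range $p>2n+1$ studied by Ji and Waldron \cite{Ji; Waldron 2021}.

\medskip
Here is the plan of the paper. Section \ref{Inseparable coverings} contains some facts on inseparable coverings of degree $p$. The cone quotients are constructed in Section \ref{Quotients}. In Section \ref{A smooth threefold} we give equations for one of them and prove Theorem A. The classification is formulated in Section \ref{Ground fields}, where we also exclude odd characteristics, and it is completed in Section \ref{Normal forms}. Section \ref{Higher} treats higher dimensions.

\section{Inseparable coverings}
\label{Inseparable coverings}

Fix a ground field $F$ of characteristic $p>0$. A \emph{regular del Pezzo surface} is a regular projective surface $X$ with $H^0(X,\O_X)=F$ and $\omega_X^{\otimes -1}$ ample. Its \emph{degree} is $K_X^2$, and its \emph{irregularity} is $h^1(\O_X)$. Serre Duality gives $h^2(\O_X)=0$. For proper $F$-schemes, dimensions and intersection numbers are taken over $F$ unless stated otherwise.

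Let $\Lambda\subset\Lambda'$ be a finite flat extension of degree $p$ between local domains of characteristic $p$, where $\Lambda$ is regular and contains the $p$-th powers from $\Lambda'$. If $\zeta$ generates the extension of fraction fields, we write $\partial_\zeta$ for the $\Lambda$-linear derivation with $\partial_\zeta(\zeta)=1$. It satisfies $\partial_\zeta^p=0$.

\begin{lemma}
\label{monogenic}
Suppose that $\Lambda'$ is a discrete valuation ring, or that $p=2$, or that $p=3$ and $\Lambda'$ is Gorenstein. Then $\Lambda'=\Lambda[\zeta]$ for some $\zeta$. Moreover, an element $c\in\Lambda'$ generates this algebra if and only if $\partial_\zeta(c)$ is a unit.
\end{lemma}

\proof
By the Nakayama Lemma, it suffices to find a generator for the algebra $\Lambda'\otimes\kappa$ over the residue field $\kappa$ of $\Lambda$. If the residue field extension is non-trivial, this algebra is a field of degree $p$. Otherwise we must check that its maximal ideal is principal. This is clear for discrete valuation rings and for $p=2$. For $p=3$ the only alternative is $\kappa[x,y]/(x,y)^2$, which is not Gorenstein.

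The module of differentials for $\Lambda[c]\subset\Lambda'$ is $\Lambda'/(\partial_\zeta c)$. Since a finite radicial morphism is a closed embedding if and only if it is unramified, the second assertion follows.
\qed

\medskip
If $\Lambda'=\Lambda[\zeta]$, the dualizing module $\Hom_\Lambda(\Lambda',\Lambda)$ is generated by $\partial_\zeta^{p-1}$, which up to sign extracts the coefficient of $\zeta^{p-1}$. For any other generator $\theta$ of the field extension, Tate's formula (\cite{Tate 1952}, Theorem 1) says
\begin{equation}
\label{tate}
\partial_\zeta^{p-1}(f)=\partial_\theta^{p-1}(c^{p-1}f),\qquad\text{where } c=\partial_\zeta(\theta).
\end{equation}

Now suppose $p=2$. Let $\pi:Z\ra X$ be a finite flat purely inseparable morphism of degree two between integral schemes, with $X$ regular. The sheaf $\shN=\pi_*(\O_Z)/\O_X$ is invertible, and the projection onto $\shN$ is locally given by $\partial_\zeta$. So this projection defines a derivation $\O_Z\ra\pi^*(\shN)$, and it trivializes $\omega_{Z/X}\otimes\pi^*(\shN)$. Hence
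\begin{equation}
\label{dualizing double}
\omega_Z=\pi^*(\omega_X\otimes\shN^{\otimes-1}).
\end{equation}
If $X$ is a proper surface, Riemann--Roch gives
\begin{equation}
\label{euler double}
\chi(\O_Z)=2\chi(\O_X)+\tfrac12\,\shN\cdot(\shN\otimes\omega_X^{\otimes-1}).
\end{equation}

\section{Quotients of quadric cones}
\label{Quotients}

In this section $F$ is any imperfect field of characteristic two. Choose a non-square $t\in F$, and set $F'=F(\theta)$ with $\theta^2=t$. A quadratic form in $F'[x,y,z,w]$ is called \emph{diagonal} if it is a linear combination of $x^2,y^2,z^2,w^2$. This property is preserved under linear changes of coordinates.

Let $P_0,P_1,P_2$ be diagonal forms, and $L\neq 0$ be a linear form in $y,z,w$, \emph{all with coefficients in $F$}. Consider the $F$-linear derivation and the quadratic form
\begin{equation}
\label{normal form}
v=x\frac{\partial}{\partial\theta}+P_1\frac{\partial}{\partial z}+P_2\frac{\partial}{\partial w}
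\quadand
Q=xL+\theta v(L)+P_0.
\end{equation}
The derivation raises degrees by one. Its square is again a derivation and kills $\theta,x,y,z,w$, so $v^2=0$. From $Q=v(\theta L)+P_0$ we get $v(Q)=0$. Thus $v$ acts on the graded ring $S=F'[x,y,z,w]/(Q)$. Write $R\subset S$ for the kernel. It contains $F$ and all squares, so it is a finitely generated $F$-algebra, and we obtain a finite universal homeomorphism
$$
\pi:Z=\Proj(S)\lra\Proj(R)=X.
$$

\begin{definition}
\label{cone quotient}
The scheme $X$ is called a \emph{cone quotient} if the following two conditions hold:
\begin{enumerate}
\item The form $Q$ does not vanish identically on the line $x=L=0$.
\item The forms $x$, $yP_1$, $yP_2$, $zP_2+wP_1$ have no common zero on $Z$.
\end{enumerate}
\end{definition}

Over an algebraic closure of $F'$ we have $Q=xL+s^2$ for some linear form $s$. So (i) means that $Z$ is a twisted form of the quadric cone over $F'$.

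To interpret (ii), note that each local ring $\O_{Z,o}$ is a localization of an $F$-algebra generated by $\theta$ and ratios $s/s'$ of coordinates, and that
$$
v(\theta)=x\quadand v(s/s')=(s'v(s)+sv(s'))/s'^2.
$$
Thus (ii) means that $v$ has \emph{no zeros}: for each $o\in Z$ there is some $\zeta\in\O_{Z,o}$ such that $v(\zeta)$ generates the stalk of $\O_Z(1)$.

Cone quotients exist. For $P_1=y^2$ and $P_2=z^2$, the only common zero in $\PP^3$ of the forms in (ii) is $(0:0:0:1)$. Taking $P_0=w^2$, and $L=y$ or $L=z$, we get
\begin{equation}
\label{two examples}
Q=xy+w^2\qquad\text{or}\qquad Q=xz+\theta y^2+w^2.
\end{equation}
Both satisfy the two conditions. The first quadric is singular, and the second is regular.

\begin{theorem}
\label{properties}
Each cone quotient $X$ is a regular del Pezzo surface over $F$ with Picard number one, $K_X^2=2$ and $h^1(\O_X)=1$. It is geometrically integral but not geometrically normal, and $Z$ is the normalization of $X\otimes F'$.
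\end{theorem}

\proof
We start with the local structure of $\pi$. Forming the kernel of $v$ commutes with localization, because it suffices to invert squares. Fix $o\in Z$, and choose $\zeta\in\O_{Z,o}$ such that $\epsilon=v(\zeta)$ generates $\O_Z(1)$ at $o$. Then $v(\epsilon)=0$. So $\O_X(1)$ is invertible, with local generator $\epsilon$, and $\partial=\epsilon^{-1}v$ is a derivation of $\O_{Z,o}$ with $\partial(\zeta)=1$ and $\partial^2=0$. The decomposition $f=(f+\zeta\partial f)+\zeta\partial f$ shows
\begin{equation}
\label{local decomposition}
\O_{Z,o}=\O_{X,\pi(o)}\oplus\zeta\,\O_{X,\pi(o)}.
\end{equation}
Hence $\pi$ is flat of degree two, and we have an exact sequence
\begin{equation}
\label{basic sequence}
0\lra\O_X\lra\pi_*(\O_Z)\stackrel{v}{\lra}\O_X(1)\lra 0.
\end{equation}

Next we check that $X$ is regular. By flat descent, this holds at the image of each regular point of $Z$. The only point of $Z$ that is not smooth over $F'$ is the point $o$ given by $x=L=0$. Let $I\subset\O_{Z,o}$ be the ideal defined by these two forms. The $F'$-algebra $\O_{Z,o}/I$ has dimension two. If it is a field, then $\O_{Z,o}$ is regular and we are done. Otherwise there is a linear form $s$ over $F'$, independent of $x$ and $L$, with
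$$
\theta v(L)+P_0=\gamma s^2+\gamma'L^2+\gamma''x^2,\qquad \gamma,\gamma',\gamma''\in F',\quad\gamma\neq 0.
$$
The forms $v(L)$, $P_0$, $s^2$, $L^2$, $x^2$ have coefficients in $F$. Applying $\partial/\partial\theta$, we see that $v(L)$ is a linear combination of $s^2,L^2,x^2$, so it lies in the ideal $(x,L,Q)$. Consequently $\partial(I)\subset I$, and \eqref{local decomposition} gives $I=J\oplus\zeta J$ with $J=I\cap\O_{X,\pi(o)}$. The ring $\O_{X,\pi(o)}/J$ is the kernel of $\partial$ on $\O_{Z,o}/I$, and has dimension two over $F$. It contains $F'$, because $\partial(\theta)\in I$. So it equals $F'$, and $J$ is the maximal ideal. By flatness,
$$
J/J^2\otimes_{F'}\O_{Z,o}/I=I/I^2.
$$
The right-hand side is generated by two elements, so $J/J^2$ has dimension at most two. Thus $X$ is regular.

We have $H^0(Z,\O_Z)=F'$ and $v(\theta)\neq 0$, hence $H^0(X,\O_X)=F$. From $\omega_Z=\O_Z(-2)$, together with \eqref{dualizing double} and \eqref{basic sequence}, we get $\pi^*(\omega_X)=\O_Z(-1)$. So $\omega_X^{\otimes-1}$ is ample, and numerically equivalent to $\O_X(1)$. The sheaf $\O_Z(1)$ has self-intersection number four over $F$, which gives $K_X^2=2$. Formula \eqref{euler double} becomes $2=2\chi(\O_X)+2$, so $h^1(\O_X)=1$. The Picard number is one because this holds for the quadric cone.

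Finally, $\theta$ does not belong to the function field $F(X)$, so the function field of $Z$ is $F(X)\otimes_FF'$. Hence $Z\ra X\otimes F'$ is finite and birational. It follows that $X$ is geometrically integral and that this map is the normalization. It is not an isomorphism, because $H^1(Z,\O_Z)=0$ and $H^1(X,\O_X)\neq 0$.
\qed

\section{A smooth threefold}
\label{A smooth threefold}

We now compute equations for the first example in \eqref{two examples}. This gives an independent check of its main properties, and it works in families.

Let $\Lambda$ be a regular domain of characteristic two, with an element $t$ and a derivation $\partial_t$ such that $\partial_t(t)=1$. For instance, $\Lambda$ could be a field and $t$ a non-square. Set
$$
S=\Lambda[\theta,x,y,z,w]/(\theta^2+t,\;xy+w^2),\qquad
v=x\frac{\partial}{\partial\theta}+y^2\frac{\partial}{\partial z}+z^2\frac{\partial}{\partial w},
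$$
where $\theta$ has degree zero and $v$ is $\Lambda$-linear. The kernel $R\subset S$ contains $x$, $y$, $u=z^2$ and
$$
a=v(\theta z)=xz+\theta y^2,\quad b=v(\theta w)=xw+\theta u,\quad c=v(zw)=y^2w+uz.
$$
These elements satisfy $ua+y^2b+xc=0$ and
\begin{equation}
\label{equations}
a^2=x^2u+ty^4,\qquad b^2=x^3y+tu^2,\qquad c^2=xy^5+u^3.
\end{equation}
Write $T=\Lambda[x,y,u]$.

\begin{proposition}
\label{charts}
We have $R_x=T_x[a,b]$, $R_y=T_y[a,c]$ and $R_u=T_u[b,c]$. In each case the relations are generated by the two corresponding equations in \eqref{equations}. These three rings are regular, and so is the scheme $\Proj(R)$.
\end{proposition}

\proof
The $T$-module $S$ is free on the eight square-free monomials in $\theta,z,w$. After inverting $x$ we can solve for $z,w$ in terms of $\theta,a,b$. So the square-free monomials in $\theta,a,b$ generate $S_x$, and therefore form a basis. In these coordinates $v=x\,\partial/\partial\theta$, so the kernel is free on $1,a,b,ab$. The other two cases are the same, using the generators $z,a,c$ and $w,b,c$, respectively.

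The partial derivatives of the three equations \eqref{equations} with respect to $t,x,y,u$ form the matrix
$$
\begin{pmatrix}
y^4&0&0&x^2\\
u^2&x^2y&x^3&0\\
0&y^5&xy^4&u^2
\end{pmatrix}.
$$
The first two rows have the minor $x^5$, the first and third have the minor $y^9$, and the last two have the minor $u^4$. So $R_x,R_y,R_u$ are regular by the Jacobian Criterion.

By the third equation, the open sets where $x$, $y$ or $uc$ is invertible cover $\Proj(R)$. The corresponding localizations of $R$ contain a unit of degree one, namely $x$, $y$ or $c/u$. So they are Laurent polynomial rings over their degree-zero parts, and the latter are regular.
\qed

\medskip
On the chart $y=1$ we can eliminate $x=c^2+u^3$, and are left with the hypersurface
\begin{equation}
\label{hypersurface}
a^2+t=u(c^2+u^3)^2.
\end{equation}
Once $t$ becomes a square, this is visibly singular along the cuspidal curve $c^2=u^3$.

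For $\Lambda=F$, the dualizing sheaf can be read off from the equations as well. The element $e=v(\theta zw)=xzw+\theta c$ has degree three, and
$$
ab=xe+ty^2u,\qquad ac=y^2e+xu^2,\qquad bc=ue+x^2y^3.
$$
So the $T$-linear form that kills $1,a,b,c$ and sends $e$ to $1$ generates the dualizing module of $T\subset R$ on all three charts. Since $\omega_T=T(-4)$, we find $\omega_X=\O_X(3-4)=\O_X(-1)$.

To obtain a projective total space, we replace $\partial/\partial\theta$ by a vector field on an elliptic curve.

\begin{theorem}
\label{threefold}
Let $k$ be an algebraically closed field of characteristic two. There is a smooth projective threefold $V$ over $k$, with a contraction $f:V\ra B$ of a $K_V$-negative extremal ray onto an elliptic curve, such that the following holds:
\begin{enumerate}
\item The generic fiber is a cone quotient, and no closed fiber is normal.
\item The sheaf $R^1f_*(\O_V)$ has rank one.
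\item The divisor $-K_V$ is nef.
\end{enumerate}
\end{theorem}

\proof
Let $E$ be a supersingular elliptic curve, and $\delta\neq0$ be an invariant vector field. It has no zeros and satisfies $\delta^2=0$. Its kernel is the structure sheaf of the Frobenius twist $B=E^{(2)}$. Consider the sheaf of graded $\O_B$-algebras $\O_E[x,y,z,w]/(xy+w^2)$, with the derivation
$$
v=x\delta+y^2\frac{\partial}{\partial z}+z^2\frac{\partial}{\partial w}.
$$
Let $f:V\ra B$ be the homogeneous spectrum of the kernel. Then $V$ is an integral projective threefold, with a finite universal homeomorphism $\pi:Z_0\times E\ra V$, where $Z_0\subset\PP^3_k$ is the cone $xy=w^2$.

If $s$ is a local parameter on $E$, then $\theta=s/\delta(s)$ has $\delta(\theta)=1$. So locally $\O_E=\O_B[\theta]$, and $t=\theta^2$ is an \'etale coordinate on $B$. We are thus in the situation of Proposition \ref{charts}, and $V$ is smooth. The generic fiber is the first example in \eqref{two examples}. The closed fibers are non-normal by \eqref{hypersurface}. Theorem \ref{properties} gives (ii), and also $f_*(\O_V)=\O_B$.

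The derivation $v$ has no zeros on $Z_0\times E$. As in the proof of Theorem \ref{properties}, the map $\pi$ is flat of degree two and the sequence \eqref{basic sequence} is exact. Since $\omega_E$ is trivial, \eqref{dualizing double} shows that $\pi^*(\omega_V)$ is the pullback of $\O_{Z_0}(-1)$. Hence $-K_V$ is nef and $f$-ample. The curves in the fibers of $Z_0\times E\ra E$ are all numerically proportional, so the same holds for $f$. Thus $f$ is the contraction of a $K_V$-negative extremal ray.
\qed

\section{Ground fields of $p$-degree one}
\label{Ground fields}

In this section and the next, $F$ is a field of characteristic $p>0$ with $[F:F^p]\leq p$, and $X$ is a regular del Pezzo surface that is \emph{not geometrically normal}. Our aim is the following result.

\begin{theorem}
\label{classification}
We have $p=2$, and one of the following holds:
\begin{enumerate}
\item The surface $X$ is a cone quotient.
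\item The surface $X$ is the blowing-up of a regular twisted form of the quadric cone at its non-smooth point. It has Picard number two, $K_X^2=6$ and $h^1(\O_X)=0$.
\end{enumerate}
\end{theorem}

The proof is finished in Section \ref{Normal forms}. Clearly $F$ is imperfect. Choose $t\in F\smallsetminus F^p$, and let $\theta$ be its $p$-th root, so that $F'=F(\theta)$ equals $F^{1/p}$. The field $F$ is algebraically closed in $F(X)$. Hence $F(X)\otimes F^{1/p}$ is a field, and $X$ is geometrically integral by MacLane's Criterion.

Let $Z$ be the normalization of $X\otimes F'$, and $Y$ be the normalization of $X\otimes F^\alg$. We have morphisms
$$
Y\stackrel{h}{\lra}Z\stackrel{\pi}{\lra}X,
$$
and write $g$ for the composition. The map $\pi$ is finite of degree $p$. It is flat, because $Z$ is Cohen--Macaulay and $X$ is regular. Intersection numbers on $Y$ are formed over $F^\alg$. They are preserved by $g^*$, since $Y\ra X\otimes F^\alg$ is birational.

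Write $\partial=\partial_\theta$ for the $F(X)$-linear derivation of the function field of $Z$ with $\partial(\theta)=1$. At each point where $\O_Z=\O_X[\zeta]$ we have
\begin{equation}
\label{polar}
\partial=c^{-1}\partial_\zeta,\qquad\text{where }c=\partial_\zeta(\theta)\in\O_Z.
\end{equation}
By Lemma \ref{monogenic} this applies at all points of codimension one, and $c$ is unique up to units. These local equations define an effective Weil divisor $C\subset Z$, the \emph{polar divisor} of $\partial$.

\begin{lemma}
\label{conductor}
The divisor $C$ is non-zero. There is an effective divisor $\Delta'$ on $Y$, which vanishes if and only if $Z$ is geometrically normal over $F'$, such that
$$
K_Y+\Delta\sim g^*K_X,\qquad\text{where}\quad\Delta=(p-1)h^*C+\Delta'.
$$
\end{lemma}

\proof
Suppose $C=0$. By Lemma \ref{monogenic}, we then have $\O_Z=\O_X[\theta]$ in codimension one, so $X\otimes F^{1/p}$ is regular in codimension one. Hence $X$ is geometrically regular in codimension one (\cite{EGA IVa}, Chapter 0, Theorem 22.5.8). By Serre's Criterion it is geometrically normal, contradiction.

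By \eqref{tate}, the rational section $\partial^{p-1}$ of $\omega_{Z/X}$ has divisor $-(p-1)C$. Thus $K_Z+(p-1)C\sim\pi^*K_X$. The scheme $Z\otimes_{F'}F^\alg$ is integral, Cohen--Macaulay, and Gorenstein in codimension one, with normalization $Y$. Its conductor divisor $\Delta'$ satisfies $K_Y+\Delta'\sim h^*K_Z$, and vanishes exactly when that scheme is normal.
\qed

\medskip
Set $A=-g^*K_X$. We use the classification of the pairs $(Y,\Delta)$, which goes back to Reid (\cite{Reid 1994}, Theorem 1.1). In the form given by Tanaka (\cite{Tanaka 2024}, Proposition 4.1), it says that if $\Delta\neq 0$ is effective with $K_Y+\Delta\sim g^*K_X$, then up to linear equivalence one of the following holds:
\begin{equation}
\label{reid table}
\begin{array}{lll}
\toprule
Y&\Delta&A\\
\midrule
\PP^2&H&2H\\
\PP^2&2H&H\\
\PP(1,1,m),\ m\geq 2\qquad&2H&mH\\
\FF_m,\ m\geq 0&\Gamma&\Gamma+(m+2)H\\
\FF_m,\ m\geq 0&\Gamma+H\qquad&\Gamma+(m+1)H\\
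\bottomrule
\end{array}
\end{equation}
Here $H$ is a line on $\PP^2$, a ruling of the cone $\PP(1,1,m)$, or a fiber of the Hirzebruch surface $\FF_m$, and $\Gamma$ is a section with $\Gamma^2=-m$. Recall that $iH$ is Cartier on $\PP(1,1,m)$ if and only if $m\mid i$. The effective classes on $\FF_m$ are the $i\Gamma+jH$ with $i,j\geq 0$.

\begin{proposition}
\label{characteristic two}
The characteristic is $p=2$.
\end{proposition}

\proof
Suppose $p$ is odd. Then $\Delta-2h^*C$ is effective. The table leaves only $Y=\PP(1,1,m)$ with $m\geq 1$ and $\Delta\sim2H$. Furthermore $p=3$, $h^*C\sim H$ and $\Delta'=0$, so $Y=Z\otimes_{F'}F^\alg$. The graded ring $\bigoplus_iH^0(Z,\O_Z(iC))$ becomes a polynomial ring over $F^\alg$, hence is one already. We may thus write
$$
Z=\Proj F'[x_0,x_1,x_2]\quadand C=V_+(x_0),
$$
with generators of degrees $1,1,m$. Let $D\subset X$ be the reduced image of $C$. Then $\pi^*D=\nu C$ with $\nu=1$ or $\nu=3$. This divisor is Cartier, so $m\mid\nu$.

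Over the smooth locus of $Z$, the derivation $\partial:\O_Z\ra\O_Z(C)$ induces an $\O_C$-linear map
$$
\sigma:\O_C(-C)\lra\O_C(C),\qquad f\longmapsto\partial(f).
$$
In terms of a local equation $c$ for $C$, it is given by the function $c\,\partial(c)$.

\emph{We claim that if $\sigma\neq0$, then each of its zeros has order divisible by three over $F^\alg$.} Let $o\in C$ be a zero. By Lemma \ref{monogenic} we can write $\O_Z=\O_X[\zeta]$ at $o$. Take the local equation $c=\partial_\zeta(\theta)$. Then $\sigma$ is given by $c_1=\partial_\zeta(c)$, and $\partial_\zeta(c_1)=\partial_\zeta^3(\theta)=0$. Choose $s$ such that $c,s$ are \'etale coordinates over $F'$ at $o$, and write
$$
dc_1=\alpha\,d\theta+\beta\,dc+\gamma\,ds\qquad\text{in }\Omega^1_{Z/F}.
$$
The derivation $\partial_\zeta$ does not vanish at $o$, but its values on $\theta$ and $c$ do. So $\partial_\zeta(s)$ is a unit. From $0=\alpha c+\beta c_1+\gamma\,\partial_\zeta(s)$ we get $\gamma\in(c,c_1)$. In other words, the function $c_1|C$ divides its own derivative with respect to $s$. This proves the claim.

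Suppose $m=1$. Then $\sigma$ is a section of an invertible sheaf of degree two on the line $C$, and the claim forces $\sigma=0$. So $\partial$ induces an $F'$-linear derivation $\O_C\ra\O_C(C)$, which has no zeros by \eqref{polar}. But such a derivation is a section of an invertible sheaf of degree three on $C$, contradiction.

Thus $m=\nu=3$, and $C\ra D$ is birational. At the generic point of $C$, the algebra $\O_Z$ is generated by a uniformizer, so $\sigma\neq0$ by Lemma \ref{monogenic}. Use the local equation $c=x_0/x_1$, which is valid along $C$ away from the vertex. The function $\partial(x_1/x_0)=-c^{-2}\partial(c)$ is regular outside $C$, with a pole of order at most three along $C$. So it equals $\Phi/x_0^3$ for some form $\Phi$ of degree three, and
$$
c\,\partial(c)=-\Phi/x_1^3.
$$
On $C$ this is a polynomial of degree at most one in the coordinate $x_2/x_1^3$. By the claim, it has no zeros. Lemma \ref{monogenic} now gives $\O_Z=\O_X[c]$ at all points of $C$ other than the vertex. So $C\ra D$ is an isomorphism at these points.

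Let $o'\in X$ be the image of the vertex. It is not a rational point, because otherwise $X$ would be smooth at $o'$, and $Z$ would be smooth at the vertex. So $\kappa(o')=F'$. Let $D'\subset X$ be the reduced image of $V_+(x_1)$. As above $g^*D'\sim 3H$, and thus $D\cdot D'=(3H)^2=3$. The scheme $D\cap D'$ is supported at $o'$, so it equals $\Spec\kappa(o')$. Hence $D$ is regular at $o'$, and we conclude $D\simeq C\simeq\PP^1_{F'}$. On the other hand $g^*(K_X+D)\sim 0$, so the Adjunction Formula gives $\deg(\omega_D)=0$, contradiction.
\qed

\section{Normal forms}
\label{Normal forms}

We retain the notation of Section \ref{Ground fields}, now with $p=2$. Consider the invertible sheaf $\shN=\pi_*(\O_Z)/\O_X$, and let $x\in H^0(X,\shN)$ be the image of $\theta$. By \eqref{polar}, the zero scheme of $x$ on $Z$ is the polar divisor $C$. So $N=h^*C$ is a non-zero effective Cartier divisor representing $g^*(\shN)$, and $\Delta=N+\Delta'$.

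The cohomology groups of $\O_Z$ are vector spaces over $F'$, so $\chi(\O_Z)$ is even. From \eqref{euler double} we obtain
\begin{equation}
\label{congruence}
N\cdot(N+A)\equiv 0\quad\text{modulo }4.
\end{equation}

\begin{proposition}
\label{dichotomy}
Either $X$ is as in case (ii) of Theorem \ref{classification}, or $\pi^*(\shN)$ embeds $Z$ as a geometrically normal quadric in $\PP^3_{F'}$, and $N\sim A$.
\end{proposition}

\proof
We go through the table \eqref{reid table}. For $Y=\PP^2$, the pair $(A,N)$ is $(2H,H)$, $(H,H)$ or $(H,2H)$. The corresponding values of $N\cdot(N+A)$ are $3$, $2$ and $6$, all violating \eqref{congruence}. So the projective plane does not occur.

For $Y=\PP(1,1,m)$ with $m\geq2$, the Cartier divisor $N$ has class $H$ or $2H$. Hence $m=2$ and $N\sim\Delta\sim A$. For $Y=\FF_0$, the value of $N\cdot(N+A)$ is $2$ if $\Delta\sim\Gamma$. It is $1$ if $\Delta\sim\Gamma+H$ and $N$ has class $\Gamma$ or $H$. So again $N\sim\Delta\sim A$. In both cases $\Delta'=0$, so $Y=Z\otimes_{F'}F^\alg$, and $N$ embeds $Y$ as a quadric. This gives the second alternative.

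It remains to treat $Y=\FF_m$ with $m\geq1$. Let $G\subset X$ be the reduced image of $\Gamma$. The curve $\Gamma$ is the only negative curve on $Y$, so it is Galois invariant, and $g^*G=\nu\Gamma$ for some $\nu\geq1$. We have $G^2<0$ and $K_X\cdot G<0$, so $G$ is an exceptional curve of the first kind. The equality $G^2=K_X\cdot G$ gives $\nu m=A\cdot\Gamma$. By Castelnuovo's Contraction Theorem (\cite{Lipman 1969}, Theorem 27.1), $X$ is the blowing-up of a closed point on a regular surface $X_0$, which is again del Pezzo. The normalization of $X_0\otimes F^\alg$ is $\PP(1,1,m)$, and its conductor divisor is linearly equivalent to the image of $\Delta$.

If $\Delta\sim\Gamma+H$, then $A\cdot\Gamma=1$ and $m=1$. So $X_0$ is geometrically non-normal with normalization $\PP^2$, which we have just excluded. Thus $\Delta\sim\Gamma\sim N$. Now $m\mid 2$, and \eqref{congruence} says that $2-m$ is divisible by four. Hence $m=2$. The conductor for $X_0$ vanishes, so $X_0\otimes F^\alg=\PP(1,1,2)$, and the center of the blowing-up is the image of the vertex. We get Picard number two, $K_X^2=A^2=6$, and $h^1(\O_X)=h^1(\O_{X_0})=0$.
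\qed

\begin{proposition}
\label{is cone quotient}
In the second alternative of Proposition \ref{dichotomy}, the surface $X$ is a cone quotient.
\end{proposition}

\proof
Set $R_i=H^0(X,\shN^{\otimes i})$ and $S_i=H^0(Z,\pi^*\shN^{\otimes i})$. The sheaf $\shN$ is ample, so $X=\Proj(R)$. The ring $S$ is the quotient of a polynomial ring over $F'$ in four indeterminates by one quadratic form. The exact sequences
$$
0\lra\shN^{\otimes i}\lra\pi_*(\O_Z)\otimes\shN^{\otimes i}\lra\shN^{\otimes i+1}\lra0
$$
define maps $v:S_i\ra R_{i+1}$. They form a derivation of $S$ without zeros, with kernel $R$ and $v(\theta)=x$.

Formula \eqref{euler double} gives $\chi(\O_X)=0$, so $h^1(\O_X)=1$. The groups $H^1(Z,\O_Z)$ and $H^2(X,\O_X)$ vanish. The long exact sequence for $i=0$ thus shows $\dim_FR_1=2$ and $H^1(X,\shN)=0$. For $i=1$ we get an exact sequence
\begin{equation}
\label{linear algebra}
0\lra R_1\lra S_1\stackrel{v}{\lra}R_2\lra0,
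\end{equation}
and hence $\dim_FR_2=8-2=6$. Extend $x$ to a basis $x,y$ of $R_1$. These elements are linearly independent over $F'$, because $F'\cap F(X)=F$.

Let $\Sigma\subset R_2$ be the set of squares of elements from $S_1$. Since $S$ is reduced and $F'^2=F$, this is an $F$-vector space of dimension four. Let $W\subset S_1$ be the preimage of $\Sigma+Fxy$ under $v$. By \eqref{linear algebra}, it has $F$-dimension six if $xy\in\Sigma$, and seven otherwise.

\emph{We claim that $W$ spans $S_1$ over $F'$.} If not, $W$ lies in an $F'$-hyperplane, which has $F$-dimension six. Then $W$ equals this hyperplane, and $xy=s_0^2$ for some $s_0\in S_1$. Choose $z\in W$ such that $x,y,z$ are linearly independent over $F'$. We have $\theta z\in W$, so both $v(z)$ and $v(\theta z)=xz+\theta v(z)$ are squares, say $s_1^2$ and $s_2^2$. Thus the quadratic forms
$$
xy+s_0^2\quadand xz+\theta s_1^2+s_2^2
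$$
both vanish on the quadric $Z$. Their mixed terms show that they are linearly independent, contradiction.

So $x,y$ extend to an $F'$-basis $x,y,z,w$ of $S_1$ with $z,w\in W$. Since $v(\theta y)=xy$, we can add $F$-multiples of $\theta y$ to $z$ and $w$ and achieve that $P_1=v(z)$ and $P_2=v(w)$ lie in $\Sigma$. These are diagonal forms with coefficients in $F$, so $v$ has the shape \eqref{normal form}.

The seven elements
$$
x^2,\quad y^2,\quad z^2,\quad w^2,\quad xy,\quad xz+\theta P_1,\quad xw+\theta P_2
$$
lie in the six-dimensional space $R_2$, the last three being $v(\theta y)$, $v(\theta z)$, $v(\theta w)$. As polynomials they are linearly independent. So some non-trivial $F$-linear combination is an equation for $Z$. It has the shape $Q=v(\theta L)+P_0$ required in \eqref{normal form}. Since $Z$ is geometrically normal, we have $L\neq0$, and condition (i) of Definition \ref{cone quotient} holds. Condition (ii) holds because $v$ has no zeros.
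\qed

\medskip
Propositions \ref{characteristic two}, \ref{dichotomy} and \ref{is cone quotient} together prove Theorem \ref{classification}.

Recall that a \emph{Mori fiber space} is a projective morphism $f:V\ra B$ of relative Picard number one, with $f_*(\O_V)=\O_B$ and $\dim(B)<\dim(V)$, where $V$ is $\mathbb{Q}$-factorial and terminal, and $-K_V$ is $f$-ample. We can now give the full answer to Koll\'ar's question.

\begin{corollary}
\label{mori fiber spaces}
Let $f:V\ra B$ be a Mori fiber space from a threefold to a curve, over an algebraically closed field of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item The general fiber is not normal.
\item The sheaf $R^1f_*(\O_V)$ is not a torsion sheaf.
\item We have $p=2$, and the generic fiber is a cone quotient.
\end{enumerate}
This situation occurs, even with $V$ smooth and projective.
\end{corollary}

\proof
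Terminal threefolds are regular in codimension two. So the generic fiber $X$ is a regular del Pezzo surface, of Picard number one, over a field of $p$-degree one. Theorem \ref{classification} gives (i)$\Rightarrow$(iii), and Theorem \ref{properties} gives (iii)$\Rightarrow$(ii). If $X$ is geometrically normal, the geometric generic fiber is a del Pezzo surface with canonical singularities (\cite{Bernasconi; Tanaka 2022}, Theorem 3.3), so $h^1(\O_X)=0$. This shows (ii)$\Rightarrow$(i). The last assertion is Theorem \ref{threefold}.
\qed

\section{Higher dimensions}
\label{Higher}

We finish by replacing the quadric cone with a weighted projective space, and the derivation with a sum of Jordan blocks. Quotients by Jordan blocks are a known source of unusual singularities, as in the work of Yasuda \cite{Yasuda 2019} and Posva \cite{Posva 2025}. The additional feature here is that each block starts with a coordinate on the base.

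\begin{theorem}
\label{higher dimensions}
Let $k$ be an algebraically closed field of characteristic $p$, and let $b\geq1$ and $r\geq5$ be integers with $r<p\leq br(r+1)/2$. Then there is a Mori fiber space $f:V\ra B$ of relative dimension $br-1$ over an abelian variety of dimension $b$, whose generic fiber is geometrically non-normal. For $b\geq2$ the generic fiber is geometrically non-reduced.
\end{theorem}

\proof
We use the following observation twice. Let $v$ be a vector field with $v^p=0$ on a smooth variety, and $o$ be a closed point at which it does not vanish. Choose $s\in\maxid_o$ with $v(s)$ a unit. Then $v^{p-1}(s^{p-1})$ is a unit killed by $v$, so
$$
\zeta=v^{p-2}(s^{p-1})/v^{p-1}(s^{p-1})
$$
satisfies $v(\zeta)=1$. By Taylor expansion, the local ring is free over the kernel of $v$, with basis $1,\zeta,\ldots,\zeta^{p-1}$.

Let $E$ be a supersingular elliptic curve, and $\delta_1,\ldots,\delta_b$ be non-zero invariant vector fields on the factors of $E^b$. They satisfy $\delta_j^p=0$. Let $B$ be the Frobenius twist of $E^b$. Take indeterminates $x_{j,i}$ of degree $i$, for $1\leq j\leq b$ and $1\leq i\leq r$, and consider the derivation
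$$
v=\sum_{j=1}^b\Big(x_{j,1}\delta_j+\sum_{i=1}^{r-1}x_{j,i+1}\frac{\partial}{\partial x_{j,i}}\Big)
$$
of $\O_{E^b}[x_{j,i}]$. It has degree one. Locally on the $j$-th factor there is a coordinate $x_{j,0}$ with $\delta_j(x_{j,0})=1$. Since $r<p$, the derivation $v^p$ kills all $x_{j,i}$ with $0\leq i\leq r$, so $v^p=0$.

Let $f:V\ra B$ be the homogeneous spectrum of the kernel. There is a finite purely inseparable morphism $E^b\times\PP\ra V$ of degree $p$, where $\PP=\Proj k[x_{j,i}]$ is the weighted projective space on the indeterminates with $i\geq1$. So $f$ has relative Picard number one. The kernel of $v$ in degree zero is $\O_B$, which gives $f_*(\O_V)=\O_B$.

The derivation has no zeros on $U=E^b\times(\mathbb{A}^{br}\smallsetminus0)$. By the observation, the quotient map $\pi:U\ra U'$ is flat, and $U'$ is smooth. We have $V=U'/\GG_m$. The Euler vector field $\sum i\,x_{j,i}\,\partial/\partial x_{j,i}$ has no zeros on $U$. It is nowhere proportional to $v$, because proportionality would successively force $x_{j,1}=0$, $x_{j,2}=0$, and so on. Hence the stabilizers for the action of $\GG_m$ on $U'$ are reduced. They thus agree with those on $U$, and are cyclic of order at most $r<p$. So $V$ has tame cyclic quotient singularities, and in particular is $\mathbb{Q}$-factorial.

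With local functions $\zeta$ satisfying $v(\zeta)=1$, we have an exact sequence
\begin{equation}
\label{cotangent}
0\lra\O_U\,d(\zeta^p)\lra\pi^*\Omega^1_{U'}\lra\Omega^1_U\lra\O_U\,d\zeta\lra0.
\end{equation}
Two choices of $\zeta$ differ by a function on $U'$. So the generators of the outer terms are globally defined, and have weights $-p$ and $-1$. Taking determinants, we see that $\pi^*\omega_{U'}$ has a generator of weight
$$
\lambda=br(r+1)/2+1-p>0.
$$

Next we apply the Reid--Tai Criterion (\cite{Reid 1987}, Theorem 4.11): a cyclic quotient singularity is terminal if all non-trivial group elements have age greater than one. This is a toric statement, so it holds for tame quotients in every characteristic. Let $\xi\in k^\times$ be an element of order $l\geq2$ that fixes a point of $U'$, so $l\leq r$. Its eigenvalues on the cotangent space of $U$ are $b$ copies of $1,\xi,\ldots,\xi^r$. By \eqref{cotangent}, the eigenvalues for $U'$ arise by replacing one $\xi^{-1}$ with $\xi^{-p}$. This lowers the age by at most $(l-2)/l$. Each block of $l$ consecutive powers contributes $(l-1)/2$. Since $r\geq5$, the age is at least
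$$
\frac32,\qquad 2-\frac13,\qquad\frac32+\frac14-\frac12,\qquad\frac{l-1}{2}-\frac{l-2}{l}
$$
for $l=2$, $l=3$, $l=4$ and $l\geq5$, respectively. All these numbers exceed one. So $V$ is terminal, and $\GG_m$ acts freely in codimension one. The pullback of $-K_V$ to $E^b\times\PP$ is therefore $\mathbb{Q}$-linearly equivalent to $\O_\PP(\lambda)$, and $f$ is a Mori fiber space.

Let $X$ be the generic fiber, over $F=k(B)$. The generic fiber of $E^b\times\PP\ra E^b$ is $\PP\otimes F^{1/p}$, and its function field is generated by $F(X)$ and $F^{1/p}$. For $b=1$ it is the normalization of $X\otimes F^{1/p}$. Its anticanonical degree $r(r+1)/2$ differs from $\lambda$, so $X\otimes F^{1/p}$ is not normal. For $b\geq2$, the local Artin algebra $F(X)\otimes F^{1/p}$ has degree $p^b$ over $F(X)$, whereas its residue field has degree $p$. So $X$ is geometrically non-reduced.
\qed

\end{document}
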